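\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclareMathOperator{\Tr}{Tr}

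\title[A martingale proof for the minor process]{A martingale proof of the CLT for the non-Hermitian minor process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H{o}s and Kolupaiev proved that the linear eigenvalue statistics of the nested principal minors of a real or complex i.i.d.\ matrix are jointly asymptotically Gaussian. We give a short proof of this theorem, including the polynomial rate for all moments. If the regularization of the log-determinant is lowered linearly while the minor grows, then the log-determinant is a martingale with an explicit bracket, up to a deterministic term and a small error.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $N\times N$ matrix whose entries are independent and identically distributed (i.i.d.), centered and of variance $1/N$. Its principal minors $X^{(1)},\dots,X^{(N)}=X$, each obtained from the previous one by adding a row and a column, form the \emph{non-Hermitian minor process}. This paper is about the joint law, for different sizes $k$, of the centered linear statistics
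\begin{equation}\label{eq:L}
L^{(k)}(f):=\sum_{i=1}^k f\big(\sigma_i^{(k)}\big)-\E\sum_{i=1}^k f\big(\sigma_i^{(k)}\big),
\end{equation}
where $\sigma_i^{(k)}$ are the eigenvalues of $X^{(k)}$.

For Wigner matrices the corresponding question was answered by Borodin \cite{Bor}, who found the two-dimensional Gaussian free field. For a single non-Hermitian matrix, the central limit theorem (CLT) is due to Rider and Silverstein \cite{RS} for analytic $f$, to Rider and Vir\'ag \cite{RV} for the complex Ginibre ensemble, and to Cipolloni, Erd\H{o}s and Schr\"oder \cite{CESc,CESr} in general. The joint CLT for the minors was established recently by Cipolloni, Erd\H{o}s and Kolupaiev \cite{CEK}. Its limit is logarithmically correlated in a parabolic distance, like the field found in \cite{BCH} for non-Hermitian Ornstein--Uhlenbeck dynamics. We first state the simplest case, writing $\DD_x:=\{z:|z|^2<x\}$.

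\begin{theorem}[\cite{CEK}]\label{theo:intro}
Let $X$ be a complex Ginibre matrix, let $0<x_1\le x_2\le1$, and let $f_i$ be smooth and compactly supported in $\DD_{x_i}$. Then $L^{(\lceil x_1N\rceil)}(f_1)$ and $L^{(\lceil x_2N\rceil)}(f_2)$ have a joint centered Gaussian limit, with covariance
\[
-\frac1{\pi^2}\int_{\DD_{x_1}}\!\dif^2z_1\int_{\DD_{x_2}}\!\dif^2z_2\;\overline{\partial_{z_1}f_1(z_1)}\,\partial_{z_2}f_2(z_2)\,\partial_{z_1}\partial_{\bar z_2}\log K .
\]
Here the derivatives of $\log K$ are distributional, and
\begin{equation}\label{eq:K}
K:=|z_1-z_2|^2+(x_2-x_1)\Big(1-\frac{|z_2|^2}{x_2}\Big).
\end{equation}
\end{theorem}

We give a new proof of the general form of this result, Theorem~\ref{theo:main} below, which covers real and complex entries with a general distribution and test functions that need not vanish at the spectral edge. The mesoscopic CLT, a separate theorem of \cite{CEK}, is not treated here.

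Both proofs start from Girko's formula \cite{Girko}, which expresses \eqref{eq:L} through the values at $\eta=0$ of
\begin{equation}\label{eq:Phi}
\Phi_k(z,\eta):=\log\det\big[(X^{(k)}-z)^*(X^{(k)}-z)+\eta^2\big].
\end{equation}
In \cite{CEK} a CLT is proved for the resolvent traces $\partial_\eta\Phi_k$ by cumulant expansions, and is then integrated in $\eta$. This requires a local law for the product of two resolvents of different dimensions. That law is obtained by the zigzag strategy, in which an Ornstein--Uhlenbeck flow alternates with Green function comparison.

We instead use the size of the minor as time. Given $k$, $z$ and $\eta$, we follow
\[
j\longmapsto\Phi_j(z,\eta_j),\qquad \eta_j:=\eta+\frac{k-j}{N}\,v,\qquad 0\le j\le k,
\]
where the speed $v>0$ is chosen so that the solution of the Dyson equation does not depend on $j$. Adding a row and a column changes $\Phi_j$ by the log-determinant of a $2\times2$ Schur complement. Lowering $\eta_j$ by $v/N$ cancels the leading random terms in the drift of this increment, and a martingale remains. Two such martingales may end at different sizes $k$ and $k'$, but at each time $j$ their increments involve the \emph{same} matrix $X^{(j)}$. Resolvents of different dimensions therefore never meet, and one more Schur complement computes the bracket. No stochastic flow, comparison argument or cumulant expansion is needed, and the two symmetry classes are treated together.

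We import two kinds of published results, both about a single matrix: the single-resolvent local laws (Theorem~\ref{theo:ll}), and the fact that the scales $\eta\le N^{-1+\delta_c}$ do not contribute to Girko's formula (Theorem~\ref{theo:micro}). The second is a deep result of \cite{CESc,CESr}, and \cite{CEK} imports it in the same way. We use no result of \cite{CEK}, and we do not use the CLT for a single matrix.

The ingredients have a history. Martingale decompositions are a classical route to CLTs for linear statistics and log-determinants \cite{BS04,BY,RS,NV}, and a martingale in the size of the minor is used for the top eigenvalue of a Wigner matrix in \cite{BCEHK}. Characteristics are a standard tool for matrix Brownian motions \cite{HL,vSW,CESm}, and are applied to the log-determinant of an i.i.d.\ matrix in \cite{CL}. The limiting spectra of Hermitian minors are known to obey a Burgers-type equation \cite{ST}. Our proof combines these ideas by running the characteristics along the minor process itself.

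\subsection*{Notations and conventions}
We write $[n]:=\{1,\dots,n\}$, $\partial_z:=\frac12(\partial_{\Re z}-\ii\partial_{\Im z})$, and $\dif^2z$ for the area measure. For random variables, $\zeta^\circ:=\zeta-\E\zeta$ and $\Cov(\zeta_1,\zeta_2):=\E\,\overline{\zeta_1^\circ}\zeta_2^\circ$. Scalars are identified with multiples of the identity matrix. The transpose of $A$ is $A^\mt$ and its Hilbert--Schmidt norm is $\|A\|_\HS$. Constants in $\lesssim$, $\sim$ and $\cO(\cdot)$ do not depend on $N$.

For a random scalar or $2\times2$ matrix $A$ and a deterministic $B>0$, we write $A\prec B$ if
\[
\|A\|_\ell:=(\E|A|^\ell)^{1/\ell}\le C_{\ell,\xi}N^\xi B\qquad\text{for all }\ell\ge1,\ \xi>0,
\]
uniformly in the parameters. For all quantities below, $1/B$ and the norms $\|A\|_\ell$ are at most of the order of a fixed power of $N$, so this agrees with the usual stochastic domination. By H\"older's inequality such bounds can be multiplied.

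\section{Main results}\label{sec:results}

The entries of $X$ are i.i.d.\ with $x_{ab}\stackrel{d}{=}N^{-1/2}\chi$, where the law of $\chi$ may depend on $N$. We set $\beta=1$ if $\chi$ is real and $\beta=2$ if it is complex. The hypotheses are those of \cite{CEK}.

\begin{assumption}\label{ass}
\emph{(i)} We have $\E\chi=0$, $\E|\chi|^2=1$ and $\E|\chi|^\ell\le C_\ell$ for all $\ell\in\N$. If $\beta=2$, then also $\E\chi^2=0$.

\emph{(ii)} For some fixed $\mathfrak a,\mathfrak b>0$, the variable $\chi$ has a density on $\R$ (if $\beta=1$) or on $\C$ (if $\beta=2$) whose $L^{1+\mathfrak a}$-norm is at most $N^{\mathfrak b}$.
\end{assumption}

Part (ii) plays no role outside Theorem~\ref{theo:micro}. We let $X^{(k)}:=(x_{ab})_{a,b\in[k]}$; reversing the order of the indices gives the lower right minors used in \cite{CEK}. Throughout, we fix $c_0,\delta>0$ and a bounded domain $\Omega\supset\DD_1$, and set $\varrho:=\sup_{z\in\Omega}|z|$. Test functions are extended by zero outside $\Omega$. Constants and exponents may depend on these data and on the constants in Assumption~\ref{ass}.

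\begin{theorem}[Macroscopic CLT]\label{theo:main}
Let $X$ be a real or complex matrix satisfying Assumption~\ref{ass}. There is a centered Gaussian process $L(x,f)$, linear in $f$ and real for real $f$, with the following properties.

\emph{(i)} Fix $n$ and integers $p_i,q_i\ge0$. Uniformly in $x_i=k_i/N\in[c_0,1]$ and in $f_i$ from a bounded subset of $H_0^{2+\delta}(\Omega)$,
\begin{equation}\label{eq:main}
\E\prod_{i=1}^nL^{(k_i)}(f_i)^{p_i}\,\overline{L^{(k_i)}(f_i)}^{\,q_i}
=\E\prod_{i=1}^nL(x_i,f_i)^{p_i}\,\overline{L(x_i,f_i)}^{\,q_i}+\cO(N^{-c}),
\end{equation}
where $c>0$ depends only on $\sum_i(p_i+q_i)$.

\emph{(ii)} We have $\Cov\big(L(x_1,f_1),L(x_2,f_2)\big)=C_\beta\big((x_1,f_1),(x_2,f_2)\big)$, with $C_\beta$ given by \eqref{eq:Cbeta}.
\end{theorem}

We now define $C_\beta$, omitting $x_1,x_2$ from the notation. For $x_1<x_2$, and with $K$ from \eqref{eq:K}, let
\begin{equation}\label{eq:CG}
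\begin{split}
C^{(G)}(f_1,f_2):={}&-\frac1{\pi^2}\int_{\DD_{x_1}}\!\dif^2z_1\int_{\DD_{x_2}}\!\dif^2z_2\;\overline{\partial_{z_1}f_1(z_1)}\,\partial_{z_2}f_2(z_2)\,\partial_{z_1}\partial_{\bar z_2}\log K\\
&+\frac{x_1}{4\pi^2}\oint_{\partial\DD_{x_1}}\!\dif z_1\oint_{\partial\DD_{x_2}}\!\dif\bar z_2\;\frac{\overline{f_1(z_1)}f_2(z_2)}{(x_1-z_1\bar z_2)^2},
\end{split}
\end{equation}
where both circles are oriented counterclockwise, and let
\begin{equation}\label{eq:C4}
C^{(4)}(f_1,f_2):=\frac{x_1}{x_2}\,\overline{\mathcal A_{x_1}(f_1)}\,\mathcal A_{x_2}(f_2),\qquad
\mathcal A_x(f):=\frac1{\pi x}\int_{\DD_x}f\,\dif^2z-\frac1{2\pi}\int_0^{2\pi}f(\sqrt x\ee^{\ii\phi})\,\dif\phi .
\end{equation}
Both forms are extended to $x_1>x_2$ by Hermitian symmetry and to $x_1=x_2$ by continuity. The limit exists by the proof of Lemma~\ref{lem:kernel}. With $\kappa_4:=\E|\chi|^4-1-2/\beta$ and $P_{\rm sym}f(z):=\frac12(f(z)+f(\bar z))$, we set
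\begin{equation}\label{eq:Cbeta}
C_\beta(f_1,f_2):=\kappa_4C^{(4)}(f_1,f_2)+
\begin{cases}
C^{(G)}(f_1,f_2),&\beta=2,\\
2C^{(G)}(P_{\rm sym}f_1,P_{\rm sym}f_2),&\beta=1.
\end{cases}
\end{equation}

\begin{remark}
In \cite[Section~2.1]{CEK} the boundary term of \eqref{eq:CG} is printed with $2\pi^2$ in place of $4\pi^2$, whereas the second formula for $C^{(G)}$ given in \cite[Appendix~A.1]{CEK} agrees with ours. The constant can be checked by taking $f_1(z)=f_2(z)=\bar z$ on a large disk. The statistics are then the conjugated traces of the minors, up to a negligible error, and their covariance is $x_1$. For $\beta=2$ only the boundary term survives in \eqref{eq:Cbeta}, and its double integral equals $4\pi^2$.
\end{remark}

\section{Proof strategy}\label{sec:strategy}

Sections~\ref{sec:Girko} and~\ref{sec:ll} state the imported results. Section~\ref{sec:mart} constructs the martingale and states the three propositions on which the proof rests.

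\subsection{Girko's Hermitization formula}\label{sec:Girko}
Since $\Delta\log|z|=2\pi\delta_0$, we have
\[
\sum_{i=1}^kf\big(\sigma_i^{(k)}\big)=\frac1{4\pi}\int_\C\Delta f(z)\,\Phi_k(z,0)\,\dif^2z .
\]
The first imported result allows us to regularize the log-determinant slightly above the scale $1/N$.

\begin{theorem}[\cite{CESc,CESr}]\label{theo:micro}
There are $\delta_c\in(0,1)$ and $c>0$ such that the following holds. Let $x=k/N\in[c_0,1]$, $\eta_c:=\sqrt x\,k^{-1+\delta_c}$ and $f\in H_0^{2+\delta}(\Omega)$. Then
\[
L^{(k)}(f)=\frac1{4\pi}\int_\C\Delta f(z)\,\Phi^\circ_k(z,\eta_c)\,\dif^2z+\mathcal R,
\]
where $\E|\mathcal R|\lesssim N^{-c}\|\Delta f\|_{L^2}$ and $\mathcal R\prec\|\Delta f\|_{L^2}$.
\end{theorem}

In the notation of \cite{CESc}, $\mathcal R$ is the term $I_0^{\eta_0}+I_{\eta_0}^{\eta_c}$ for the $k\times k$ i.i.d.\ matrix $x^{-1/2}X^{(k)}$ and the test function $f(\sqrt x\,\cdot)$. For $\beta=2$ the bounds are \cite[Lemmas~4.3 and~4.4]{CESc}. For $\beta=1$ see \cite[Proposition~3.4 and the proof of Theorem~2.2]{CESr}.

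\subsection{Single-resolvent local laws}\label{sec:ll}
For $0\le j\le N$, $z\in\C$ and $\eta>0$, let
\[
H_j^z:=\begin{pmatrix}0&X^{(j)}-z\\(X^{(j)}-z)^*&0\end{pmatrix},\qquad
G=G_j^z(\ii\eta):=(H_j^z-\ii\eta)^{-1},\qquad g:=\frac1{2N}\Tr G .
\]
For $j=0$ these matrices are empty, and $g=\Phi_0=0$. For a $2j\times2j$ matrix $R$, we denote its four $j\times j$ blocks by $R^{pq}$, $p,q\in\{1,2\}$, and write $R_{ab}$ for the $2\times2$ matrix $(R^{pq}_{ab})_{p,q}$. The singular value decomposition of $X^{(j)}-z$ gives
\begin{equation}\label{eq:basic}
\begin{gathered}
\det(H_j^z-\ii\eta)=(-1)^j\ee^{\Phi_j},\qquad \partial_\eta\Phi_j=-\ii\Tr G,\qquad \partial_\eta G=\ii G^2,\\
\Tr G^{11}=\Tr G^{22}=Ng,\qquad \|G\|_\HS^2=\frac{2N\,\Im g}{\eta}.
\end{gathered}
\end{equation}

We parametrize the solution of the Dyson equation as follows. For $t\in[0,1]$, let $s=s(t,z,\eta)$ be the positive solution of
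\begin{equation}\label{eq:Dyson}
\eta=s-tv,\qquad\text{where}\quad u:=\frac1{s^2+|z|^2},\quad v:=su .
\end{equation}
It exists and is unique, since the equation reads $\eta/s+tu=1$ and the left-hand side decreases in $s$ from $\infty$ to $0$. Set
\begin{equation}\label{eq:M}
M:=\begin{pmatrix}\ii v&-zu\\-\bar zu&\ii v\end{pmatrix}=-(Z+\ii s)^{-1},\qquad Z:=\begin{pmatrix}0&z\\\bar z&0\end{pmatrix}.
\end{equation}
The number $\ii v$ is the value at $\ii\eta$ of the Stieltjes transform of a probability measure on $\R$, the self-consistent density of states. Let $\Sigma(t,z)$ be the union of its support with $\{\pm|z|\}$.

\begin{theorem}[Local laws]\label{theo:ll}
Let $t=j/N$, $|z|\le\varrho$ and $a\in[j]$.

\emph{(i)} If $t\ge c_0/2$ and $N^{-1}\le\eta\le N$, then
\[
G_{aa}-M\prec(N\eta)^{-1/2},\qquad g-\ii tv\prec(N\eta)^{-1}.
\]

\emph{(ii)} There are constants $\delta_0,C_1>0$ such that, if $j\in[N]$, $0<\eta\le2$ and $\mathfrak d:=\min\{1,\operatorname{dist}(\ii\eta,\Sigma(t,z))\}\ge N^{-\delta_0}$, then
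\[
G_{aa}-M\prec\mathfrak d^{-C_1}N^{-1/2},\qquad g-\ii tv\prec\mathfrak d^{-C_1}N^{-1}.
\]
\end{theorem}

Part (i) is the local law of \cite{AEK18,AEK21} for the matrix $t^{-1/2}X^{(j)}$; for this form see \cite[Theorem~3.1]{CESr} and \cite[Theorem~3.1]{CEX}. Part (ii) is \cite[Lemma~B.1(ii)]{AEKN}. That result requires only upper bounds on the variances, and we apply it to the Hermitization of the $N\times N$ matrix $(X^{(j)}\oplus0)-z$. The zero block accounts for the points $\pm|z|$ in $\Sigma$.

The covariances will be expressed through the following functions. Take two triples $(x,z,\eta)$ and $(x',z',\eta')$, with associated quantities $s,u,v,M$ and $s',u',v',M'$. We allow $\eta=0$, in which case $s$ is defined to be $s_0:=\sqrt{(x-|z|^2)_+}$. \emph{Keeping these quantities fixed}, we set, for $0\le t\le\min\{x,x'\}$,
\begin{equation}\label{eq:DV}
\begin{split}
\cD(t)&:=|1-tuu'z\bar z'|^2-(tvv')^2,\\
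V(t)&:=-\log\cD(t)-\mathbf 1_{\beta=1}\log\widetilde\cD(t)+\kappa_4(tvv')^2,
\end{split}
\end{equation}
where $\widetilde\cD$ is $\cD$ with $z'$ replaced by $\bar z'$. Note that $V(0)=0$. The next lemma is elementary and is proved in Appendix~\ref{app:stab}.

\begin{lemma}\label{lem:det}
Let $x,x'\in[c_0,1]$, $|z|,|z'|\le\varrho$ and $\eta,\eta'\in[0,1]$.

\emph{(a)} We have $xu\le1$, $u\sim1$, $s\le2$ and $\max\{s_0,\eta\}\le s\le s_0+C\eta^{1/3}$.

\emph{(b)} We have $|z-z'|^2\lesssim\cD(t)\lesssim1$ for $0\le t\le\min\{x,x'\}$.

\emph{(c)} If $|z|^2\ge x+\theta$ with $0<\theta\le1$, then $\operatorname{dist}(0,\Sigma(x,z))\gtrsim\theta^{3/2}$.
\end{lemma}

\subsection{A martingale along the characteristics}\label{sec:mart}
Set
\[
\varepsilon:=N^{-\delta_c/2},\qquad \theta:=N^{-\omega},\qquad C_0:=2C_1+9,
\]
where $\omega>0$ is a small constant chosen at the very end. We write $A=\cO_*(B)$ if $A\prec\theta^{-C}B$ for some $C$ that does not depend on $\omega$. A pair $(k,z)$ is \emph{regular} if
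\[
x:=k/N\in[c_0,1],\qquad |z|\le\varrho,\qquad \big||z|^2-x\big|\ge\theta,\qquad |\Im z|\ge\theta .
\]
Two regular pairs are \emph{separated} if $|z-z'|\ge\theta$ and $|z-\bar z'|\ge\theta$. The \emph{height} of a regular pair is
\[
\eta:=\eta_c\quad\text{if }|z|^2<x,\qquad\qquad \eta:=\theta^{C_0}\quad\text{if }|z|^2>x .
\]
We take $\omega$ so small that $\theta^{C_0}$ exceeds $\eta_c$ and $N^{-\delta_0/2}$.

Fix a regular pair with its height, and let $s,u,v,M$ be associated with $(x,z,\eta)$. The \emph{characteristic} ending at this pair is
\begin{equation}\label{eq:char}
t_j:=\frac jN,\qquad \eta_j:=s-t_jv=\eta+\frac{k-j}Nv,\qquad 0\le j\le k .
\end{equation}
By \eqref{eq:Dyson}, $s(t_j,z,\eta_j)=s$. Thus the same matrix $M$ approximates all the resolvents $G_j:=G_j^z(\ii\eta_j)$. We put
\[
g_j:=\frac1{2N}\Tr G_j,\qquad e_j:=g_j-\ii t_jv,\qquad \psi_j:=(N\eta_j)^{-1/2}.
\]
Lemma~\ref{lem:det}(a) gives $\theta^{C_0}\lesssim v\lesssim1$ and $\eta_c\le\eta_j\le2$. Hence
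\begin{equation}\label{eq:psi}
N^{-1/2}\lesssim\psi_j\lesssim\varepsilon,\qquad \sum_{j=0}^k\psi_j^2=\sum_{l=0}^k\frac1{N\eta+lv}=\cO_*(1).
\end{equation}
In particular, errors of order $\psi_j^3$ sum to $\cO_*(\varepsilon)$. We apply Theorem~\ref{theo:ll}(i) for $j\ge k/2$. For $j<k/2$ we have $\eta_j\gtrsim\theta^{C_0}$ and apply Theorem~\ref{theo:ll}(ii). Together with \eqref{eq:basic}, this gives for all $j\le k$
\begin{equation}\label{eq:llchar}
(G_j)_{aa}=M+\cO_*(\psi_j),\qquad e_j=\cO_*(\psi_j^2),\qquad \|G_j\|_\HS=\cO_*(N\psi_j).
\end{equation}

Let $\E_j$ be the conditional expectation given $X^{(j)}$. The new entries of $X^{(j+1)}$ enter $H_{j+1}^z$ through
\begin{equation}\label{eq:h}
W_a:=\begin{pmatrix}0&x_{aa}\\\bar x_{aa}&0\end{pmatrix},\qquad
h:=\begin{pmatrix}0&y_1\\y_2&0\end{pmatrix},\qquad y_1:=(x_{ba})_b,\quad y_2:=(\bar x_{ab})_b,
\end{equation}
where $a=j+1$ and $b$ runs over $[j]$. The column vectors $y_1,y_2$ are independent. For a matrix $R$ independent of them, the standard moment bound for quadratic forms \cite[Lemma~B.26]{BS10} reads
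\begin{equation}\label{eq:LD}
\big\|h^*Rh-N^{-1}\operatorname{diag}(\Tr R^{22},\Tr R^{11})\big\|_\ell\le C_\ell N^{-1}\big\|\|R\|_\HS\big\|_\ell .
\end{equation}
For $0\le j<k$ define
\begin{equation}\label{eq:Q}
Q_j:=W_{j+1}-h^*G_jh+g_j,\qquad d_j:=\Tr MQ_j,\qquad Y(k,z):=\sum_{j<k}d_j .
\end{equation}
By \eqref{eq:basic}, \eqref{eq:llchar} and \eqref{eq:LD},
\begin{equation}\label{eq:Qbound}
\E_jQ_j=0,\qquad Q_j=\cO_*(\psi_j).
\end{equation}
So the $d_j$ are martingale differences. Their sum carries the fluctuation of the log-determinant.

\begin{proposition}[Martingale approximation]\label{prop:mart}
For a regular pair $(k,z)$ with height $\eta$,
\[
\Phi_k^\circ(z,\eta)=Y(k,z)+\cO_*(\varepsilon).
\]
\end{proposition}

In the next two statements, primed objects belong to a second regular pair $(k',z')$, and $\psi_*:=\max\{\psi_j,\psi_j'\}$.

\begin{proposition}[Bracket]\label{prop:bracket}
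For two separated regular pairs and $j<\min\{k,k'\}$,
\[
\E_j[d_jd_j']=V(t_{j+1})-V(t_j)+\cO_*(\psi_*^3).
\]
\end{proposition}

Both propositions are proved in Section~\ref{sec:mproof}. They use a crude law for two resolvents of equal size. For $2j\times2j$ matrices $G,G'$, define $2\times2$ matrices $T$, $J$, $\Gamma$ and $\cP$ by
\begin{equation}\label{eq:Gamma}
T_{pq}:=\frac1N\Tr G^{pq}G'^{qp},\quad J:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\Gamma(G,G'):=J+JTJ,\quad \cP_{pq}:=M_{pq}M'_{qp}.
\end{equation}
By \eqref{eq:M},
\begin{equation}\label{eq:detP}
J-t\cP=\begin{pmatrix}tvv'&1-tuu'z\bar z'\\1-tuu'\bar zz'&tvv'\end{pmatrix},\qquad \det(J-t\cP)=-\cD(t).
\end{equation}

\begin{proposition}[Two-resolvent local law]\label{prop:2G}
For two regular pairs with $|z-z'|\ge\theta$ and $j\le\min\{k,k'\}$,
\[
\Gamma(G_j,G_j')=(J-t_j\cP)^{-1}+\cO_*(N\psi_*^3).
\]
\end{proposition}

This is proved in Section~\ref{sec:2G}. For small $\eta_j$ the error may exceed the main term, and much sharper laws are known \cite{CESm}. The estimate suffices because $\Gamma$ enters each step of the martingale with a factor $1/N$.

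\section{CLT for minors: Proof of Theorem~\ref{theo:main}}\label{sec:CLT}

We need two lemmas. The first says that martingales with small increments and nearly deterministic brackets have Gaussian moments; it is proved in Appendix~\ref{app:Wick}. Let $\Pi_n$ be the set of pairings of $[n]$, which is empty for odd $n$.

\begin{lemma}[Wick's theorem]\label{lem:Wick}
Let $(k_i,z_i)$, $i\in[n]$, be regular and pairwise separated. Let $V_{il}$ be the value of $V$ at $t=\min\{x_i,x_l\}$ for the $i$-th and $l$-th pair, taken with their heights. Then
\[
\E\prod_{i=1}^nY(k_i,z_i)=\sum_{\pi\in\Pi_n}\prod_{\{i,l\}\in\pi}V_{il}+\cO_*(\varepsilon),
\]
where the exponent in $\cO_*$ may depend on $n$.
\end{lemma}

Let $V^0_{il}$ be defined like $V_{il}$, but with both heights replaced by $0$. This makes sense for almost all $z_i,z_l$, and Lemma~\ref{lem:det}(b) gives, for $z_i,z_l\in\Omega$,
\begin{equation}\label{eq:V0}
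|V^0_{il}|\lesssim1+\big|\log|z_i-z_l|\big|+\big|\log|z_i-\bar z_l|\big| .
\end{equation}

\begin{lemma}\label{lem:kernel}
For $x_1,x_2\in[c_0,1]$ and $f_1,f_2\in H_0^{2+\delta}(\Omega)$,
\begin{equation}\label{eq:kernel}
\frac1{16\pi^2}\iint\overline{\Delta f_1(z_1)}\,\Delta f_2(z_2)\,V^0_{12}\,\dif^2z_1\dif^2z_2=C_\beta\big((x_1,f_1),(x_2,f_2)\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Since $\overline{L^{(k)}(f)}=L^{(k)}(\bar f)$ and factors may be repeated, it suffices to treat $p_i=1$, $q_i=0$. We begin with the a priori bound
\begin{equation}\label{eq:apriori}
\Phi^\circ_k(z,\eta)\prec1,\qquad k\ge c_0N,\quad |z|\le\varrho,\quad N^{-1}\le\eta\le1 .
\end{equation}
It follows by integrating $\partial_\eta\Phi_k^\circ=-2\ii Ng^\circ\prec\eta^{-1}$ up to $\eta=N$, where
\[
0\le\Phi_k(z,N)-2k\log N\le N^{-2}\|X^{(k)}-z\|_\HS^2\prec N^{-1}.
\]
The remainder in Theorem~\ref{theo:micro} satisfies $\|\mathcal R\|_2\le\|\mathcal R\|_1^{1/4}\|\mathcal R\|_3^{3/4}\lesssim N^{-c}$, with a new $c>0$. By H\"older's inequality and \eqref{eq:apriori}, after decreasing $c$ again,
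\begin{equation}\label{eq:moment}
\E\prod_{i=1}^nL^{(k_i)}(f_i)=\int_{\Omega^n}\E\Big[\prod_{i=1}^n\Phi^\circ_{k_i}(z_i,\eta_c)\Big]\prod_{i=1}^n\frac{\Delta f_i(z_i)\,\dif^2z_i}{4\pi}+\cO(N^{-c}),
\end{equation}
where $\eta_c$ in the $i$-th factor is the one belonging to $k_i$.

Let $\mathcal G\subset\Omega^n$ be the set on which the pairs $(k_i,z_i)$ are regular and pairwise separated. On $\mathcal G$ we may replace each $\eta_c$ by the height of the pair. Indeed, if $|z|^2\ge x+\theta$, then Theorem~\ref{theo:ll}(ii) and Lemma~\ref{lem:det}(c) give
\[
\Phi_k^\circ(z,\theta^{C_0})-\Phi_k^\circ(z,\eta_c)=-2\ii N\int_{\eta_c}^{\theta^{C_0}}g^\circ\,\dif\eta\prec\theta^{C_0-3C_1/2}\le\theta^2 .
\]
Moreover, all heights are at most $\theta^9$. By Lemma~\ref{lem:det}(a), replacing them by $0$ changes $s,u,v$, and hence $\cD$ and $\widetilde\cD$, by $\cO(\theta^3)$. Since $\cD,\widetilde\cD\gtrsim\theta^2$, we get $V_{il}=V^0_{il}+\cO(\theta)$ on $\mathcal G$. Proposition~\ref{prop:mart} and Lemma~\ref{lem:Wick} now yield, uniformly on $\mathcal G$,
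\begin{equation}\label{eq:pointwise}
\E\prod_{i=1}^n\Phi^\circ_{k_i}(z_i,\eta_c)=\sum_{\pi\in\Pi_n}\prod_{\{i,l\}\in\pi}V^0_{il}+\cO\big(\theta^{1/2}+\theta^{-C(n)}\varepsilon\big).
\end{equation}
We choose $\omega=\omega(n)$ so small that the error is $\cO(\theta^{1/2})$.

The set $\Omega^n\setminus\mathcal G$ has volume $\cO(\theta)$. By \eqref{eq:apriori} and \eqref{eq:V0}, the expectation and the sum in \eqref{eq:pointwise} both have $L^4(\Omega^n)$-norm $\prec1$. The function $\prod_i\Delta f_i(z_i)$ is bounded in $L^2(\Omega^n)$. So the integrals of both terms against it over $\Omega^n\setminus\mathcal G$ are $\prec\theta^{1/4}$. Inserting \eqref{eq:pointwise} into \eqref{eq:moment} and using Lemma~\ref{lem:kernel}, we obtain
\begin{equation}\label{eq:final}
\E\prod_{i=1}^nL^{(k_i)}(f_i)=\sum_{\pi\in\Pi_n}\prod_{\{i,l\}\in\pi}C_\beta\big((x_i,\bar f_i),(x_l,f_l)\big)+\cO(N^{-c(n)}).
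\end{equation}

By \eqref{eq:kernel}, the form $C_\beta$ is continuous in $x_1,x_2$, and it is real and symmetric on real test functions. For any given law of $\chi$, the case $n=2$ of \eqref{eq:final}, applied with this law kept fixed, shows that $C_\beta$ is a limit of covariances. Hence it is positive semidefinite, and the Gaussian process $L(x,f)$ exists. By Wick's formula, the sum in \eqref{eq:final} is the corresponding moment of this process.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
This is an integration by parts, as in \cite{CESc,CEK}. By Lemma~\ref{lem:det}(b) and dominated convergence, the contribution of each of the three terms of $V^0_{12}$ is continuous in $(x_1,x_2)$. It is also Hermitian symmetric, so we may assume $x_1<x_2$. At height zero,
\[
u_i=\frac1{\max\{x_i,|z_i|^2\}},\qquad v_i^2=\frac{(x_i-|z_i|^2)_+}{x_i^2}.
\]
Substituting into \eqref{eq:DV} gives
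\[
\cD:=\cD(x_1)=\begin{cases}
K/x_2,&z_1\in\DD_{x_1},\ z_2\in\DD_{x_2},\\
|1-z_1/z_2|^2,&z_1\in\DD_{x_1},\ z_2\notin\DD_{x_2},\\
|1-x_1z_2/(x_2z_1)|^2,&z_1\notin\DD_{x_1},\ z_2\in\DD_{x_2},\\
|1-x_1/(z_1\bar z_2)|^2,&z_1\notin\DD_{x_1},\ z_2\notin\DD_{x_2}.
\end{cases}
\]
Since $x_1<x_2$, this function never vanishes. It is a polynomial in $u_iz_i$, $u_i\bar z_i$ and $v_i^2$, each of which is a Lipschitz function of the single variable $z_i$. We can therefore integrate by parts once in each variable without boundary terms:
\begin{equation}\label{eq:ibp}
-\frac1{16\pi^2}\iint\overline{\Delta f_1}\,\Delta f_2\,\log\cD=-\frac1{\pi^2}\iint\overline{\partial_{z_1}f_1}\,\partial_{z_2}f_2\;\partial_{z_1}\partial_{\bar z_2}\log\cD .
\end{equation}
The first region gives the first line of \eqref{eq:CG}. In the second and third regions, $\log\cD$ is the real part of a holomorphic function of $(z_1,z_2)$, so the mixed derivative vanishes. In the fourth region it equals $-x_1(x_1-z_1\bar z_2)^{-2}$, which is holomorphic in $z_1$ and antiholomorphic in $z_2$. For compactly supported $F$, Stokes' theorem gives
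\[
\int_{\C\setminus\DD_x}\partial_{\bar z}F\,\dif^2z=-\frac1{2\ii}\oint_{\partial\DD_x}F\,\dif z,\qquad
\int_{\C\setminus\DD_x}\partial_zF\,\dif^2z=\frac1{2\ii}\oint_{\partial\DD_x}F\,\dif\bar z .
\]
Using the first formula in $z_1$ and the second in $z_2$ produces a factor $1/4$ and the second line of \eqref{eq:CG}. Thus \eqref{eq:ibp} equals $C^{(G)}(f_1,f_2)$.

Let $\tilde f(z):=f(\bar z)$. After the substitution $z_2\mapsto\bar z_2$, the term $-\log\widetilde\cD$ contributes $C^{(G)}(f_1,\tilde f_2)$. Conjugating both variables leaves $\cD$ unchanged, so
\[
C^{(G)}(f_1,f_2)+C^{(G)}(f_1,\tilde f_2)=2C^{(G)}(P_{\rm sym}f_1,P_{\rm sym}f_2).
\]
Finally, Green's formula gives $\int v_i^2\,\Delta f_i\,\dif^2z=-4\pi\mathcal A_{x_i}(f_i)/x_i$. Hence the term $\kappa_4x_1^2v_1^2v_2^2$ contributes $\kappa_4C^{(4)}(f_1,f_2)$.
\end{proof}

Theorem~\ref{theo:intro} is the case $\beta=2$, $\kappa_4=0$ in which only the first region occurs. For $x_1=x_2$, the identity \eqref{eq:ibp} is then the definition of the distributional derivative.

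\section{Proof of Propositions~\ref{prop:mart} and~\ref{prop:bracket}}\label{sec:mproof}

Both proofs rest on one covariance formula. Write $\hat p:=3-p$ and drop the index $j$ from $G$, $G'$, $Q$, $Q'$ and $t$. Then $(h^*Gh)_{pq}=y_{\hat p}^*G^{\hat p\hat q}y_{\hat q}$. For independent copies $\chi_a$ of $\chi$ or $\bar\chi$,
\[
\E[\bar\chi_a\chi_b\bar\chi_c\chi_d]-\delta_{ab}\delta_{cd}=\delta_{ad}\delta_{bc}+\mathbf 1_{\beta=1}\delta_{ac}\delta_{bd}+\kappa_4\mathbf 1_{a=b=c=d}.
\]
Applying this to the entries of $y_1,y_2$, we get the exact identity
\begin{equation}\label{eq:cov}
\begin{split}
N\,\E_j[Q_{pq}Q'_{rl}]={}&\delta_{pl}\delta_{qr}\,\Gamma_{pq}(G,G')+\mathbf 1_{\beta=1}\delta_{pr}\delta_{ql}\,\Gamma_{pq}(G,G'^{\,\mt})\\
&+\kappa_4\mathbf 1_{p=q=r=l}\,\frac1N\sum_{a\in[j]}G^{\hat p\hat p}_{aa}G'^{\hat p\hat p}_{aa}.
\end{split}
\end{equation}
The summand $J$ in $\Gamma$ is the contribution of $W_{j+1}$, which is independent of $h$. For real $X$ we have $(H_j^z)^\mt=H_j^{\bar z}$. So $G'^{\,\mt}$ and $M'^{\,\mt}$ are the objects attached to the regular pair $(k',\bar z')$.

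\begin{proof}[Proof of Proposition~\ref{prop:bracket}]
Multiply \eqref{eq:cov} by $M_{qp}M'_{lr}$, sum over the indices, and use \eqref{eq:llchar} in the last term. This gives
\[
N\,\E_j[d_jd_j']=\Tr\cP\,\Gamma(G,G')+\mathbf 1_{\beta=1}\Tr\widetilde\cP\,\Gamma(G,G'^{\,\mt})+2\kappa_4t(vv')^2+\cO_*(\psi_*),
\]
where $\widetilde\cP$ is $\cP$ with $z'$ replaced by $\bar z'$. By \eqref{eq:detP},
\[
\Tr\cP(J-t\cP)^{-1}=-\partial_t\log\cD(t),
\]
and likewise for $\widetilde\cP$ and $\widetilde\cD$. Proposition~\ref{prop:2G} and $N\psi_*^2\gtrsim1$ therefore give
\[
\E_j[d_jd_j']=N^{-1}\partial_tV(t_j)+\cO_*(\psi_*^3).
\]
By Lemma~\ref{lem:det}(b),
\begin{equation}\label{eq:Vder}
|\partial_tV|+|\partial_t^2V|\lesssim\theta^{-4},
\end{equation}
so $N^{-1}\partial_tV(t_j)=V(t_{j+1})-V(t_j)+\cO_*(N^{-2})$. Since $N^{-2}\lesssim\psi_*^3$, the claim follows.
\end{proof}

For the next proof, recall that Burkholder's and Minkowski's inequalities give, for martingale differences $\zeta_j$ and $\ell\ge2$,
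\begin{equation}\label{eq:Burk}
\Big\|\sum_j\zeta_j\Big\|_\ell^2\le C_\ell\sum_j\|\zeta_j\|_\ell^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
We omit $z$ and write ``const'' for deterministic quantities, which may depend on $j$. Let
\[
A_j:=\Phi_{j+1}(\eta_j)-\Phi_j(\eta_j),\qquad B_j:=\Phi_j(\eta_j+v/N)-\Phi_j(\eta_j).
\]
Then $\Phi_{j+1}(\eta_{j+1})-\Phi_j(\eta_j)=A_j-B_{j+1}$ and $\Phi_0=B_0=0$, so
\begin{equation}\label{eq:tele}
\Phi_k(\eta)=\sum_{j<k}(A_j-B_j)-B_k .
\end{equation}

\emph{Step 1: adding a row and a column.} The Schur complement of $H_j^z-\ii\eta_j$ in $H_{j+1}^z-\ii\eta_j$ is
\[
W_{j+1}-Z-\ii\eta_j-h^*G_jh=M^{-1}+Q_j-e_j,
\]
by \eqref{eq:M}, \eqref{eq:char} and \eqref{eq:Q}. Since $\det M=-u$, the first identity in \eqref{eq:basic} gives
\[
u\,\ee^{A_j}=\det\big(1+M(Q_j-e_j)\big).
\]
We expand the logarithm, using $Q_j=\cO_*(\psi_j)$, $e_j=\cO_*(\psi_j^2)$ and $\Tr M=2\ii v$:
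\begin{equation}\label{eq:A}
A_j=-\log u+d_j-2\ii ve_j-\tfrac12\Tr(MQ_j)^2+\cO_*(\psi_j^3).
\end{equation}
The expansion is valid when $\|M(Q_j-e_j)\|\le1/2$. For small $\omega$, the complementary event has probability $\cO(N^{-D})$ for every $D$. All terms in \eqref{eq:A} have $L^\ell$-norms bounded by a fixed power of $N$, so this event is absorbed in the error.

\emph{Step 2: moving $\eta$.} By \eqref{eq:basic} we have $\partial_\eta^2\Phi_j=\Tr G^2$. For $\eta\ge\eta_j$ we also have $|\partial_\eta^3\Phi_j|\le2\eta_j^{-1}\|G_j\|_\HS^2=\cO_*(N^3\psi_j^4)$. Taylor's formula gives
\begin{equation}\label{eq:B}
B_j=2t_jv^2-2\ii ve_j+\frac{v^2}{2N^2}\Tr G_j^2+\cO_*(\psi_j^4).
\end{equation}
In particular $B_k=\text{const}+\cO_*(\varepsilon^2)$, by \eqref{eq:llchar}. The terms with $e_j$ in \eqref{eq:A} and \eqref{eq:B} cancel, and we are left with
\begin{equation}\label{eq:AB}
A_j-B_j=\text{const}+d_j-\tfrac12S_j+\cO_*(\psi_j^3),\qquad S_j:=\Tr(MQ_j)^2+\frac{v^2}{N^2}\Tr G_j^2 .
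\end{equation}

\emph{Step 3: the second order term.} We apply \eqref{eq:cov} with $G'=G=G_j$ to $\Tr(MQ)^2=\sum M_{lp}Q_{pq}M_{qr}Q_{rl}$. The first term of \eqref{eq:cov} contributes
\[
\frac1N\sum_{p,q}M_{pp}M_{qq}\Gamma_{pq}(G_j,G_j)=-\frac{2v^2}N-\frac{v^2}{N^2}\Tr G_j^2 .
\]
So $\Tr G_j^2$ cancels as well, and
\[
\E_jS_j=-\frac{2v^2}N+\frac{\mathbf 1_{\beta=1}}N\sum_{p,q}(M_{qp})^2\,\Gamma_{pq}(G_j,G_j^\mt)-\frac{\kappa_4v^2}{N^2}\sum_{p}\sum_{a\in[j]}\big((G_j)^{pp}_{aa}\big)^2 .
\]
Since $|z-\bar z|\ge\theta$, Proposition~\ref{prop:2G} applies to the second term. For the third we use \eqref{eq:llchar}. Hence $\E_jS_j=\text{const}+\cO_*(\psi_j^3)$. Moreover $S_j=\cO_*(\psi_j^2)$, so \eqref{eq:Burk} and \eqref{eq:psi} give
\[
\sum_{j<k}(S_j-\E_jS_j)=\cO_*\Big(\Big(\sum_{j<k}\psi_j^4\Big)^{1/2}\Big)=\cO_*(\varepsilon).
\]

Summing \eqref{eq:AB} in \eqref{eq:tele} and using \eqref{eq:psi}, we arrive at $\Phi_k(\eta)=\text{const}+Y(k,z)+\cO_*(\varepsilon)$. Since $\E Y(k,z)=0$, subtracting the expectation completes the proof.
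\end{proof}

\section{Proof of the local law in Proposition~\ref{prop:2G}}\label{sec:2G}

We drop the index $j$ and put $\eta_*:=\min\{\eta_j,\eta_j'\}$, so that the claimed error is $N\psi_*^3=\psi_*/\eta_*$. Let $E_q$ be the projection onto the $q$-th block, in any even dimension. Then $T_{pq}=N^{-1}\Tr E_pGE_qG'$, and the Cauchy--Schwarz inequality and \eqref{eq:llchar} give $T=\cO_*(1/\eta_*)$.

Fix $a\in[j]$ and $q\in\{1,2\}$. Let $G^{(a)},G'^{(a)}$ be the resolvents obtained by deleting the $a$-th row and column of $X^{(j)}$. Let $h$ be as in \eqref{eq:h}, now with $b\in[j]\setminus\{a\}$. By the Schur complement formula, the parts of $G$ that connect the index $a$ to the other indices are $-G_{aa}h^*G^{(a)}$ and $-G^{(a)}hG_{aa}$. The same holds for $G'$, with the same $h$. Hence
\begin{equation}\label{eq:cavity}
(GE_qG')_{aa}=G_{aa}\big(E_q+h^*Rh\big)G'_{aa},\qquad R:=G^{(a)}E_qG'^{(a)},
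\end{equation}
and $R$ is independent of $h$.

When $G^{(a)}$ and $G'^{(a)}$ are padded with zeros, they differ from $G$ and $G'$ by matrices of rank at most $2$. So $GE_qG'-R$ has rank at most $4$ and norm at most $2\eta_*^{-2}$. It follows that, for $r=1,2$,
\[
\frac1N\Tr R^{rr}=T_{rq}+\cO\Big(\frac{\psi_*^2}{\eta_*}\Big),\qquad
\frac{\|R\|_\HS}N\le\frac{\|G\|_\HS}{N\eta_*}+\frac4{N\eta_*^2}=\cO_*\Big(\frac{\psi_*}{\eta_*}\Big).
\]
By \eqref{eq:LD}, $h^*Rh=\operatorname{diag}(T_{2q},T_{1q})+\cO_*(\psi_*/\eta_*)$. The middle factor in \eqref{eq:cavity} is thus $\cO_*(1/\eta_*)$, and by \eqref{eq:llchar} we may replace $G_{aa},G'_{aa}$ by $M,M'$ at the cost of $\cO_*(\psi_*/\eta_*)$. Now take the $(p,p)$ entry of \eqref{eq:cavity}, sum over $a\in[j]$ and divide by $N$:
\[
T_{pq}=t\sum_{r}M_{pr}\big(\delta_{rq}+T_{\hat rq}\big)M'_{rp}+\cO_*(\psi_*/\eta_*).
\]
In matrix form this reads $T=t\cP(1+JT)+\cO_*(\psi_*/\eta_*)$. Since $\Gamma=(1+JT)J$, we obtain
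\[
(J-t\cP)\Gamma=1+\big(T-t\cP(1+JT)\big)J=1+\cO_*(\psi_*/\eta_*).
\]
Finally, $\|(J-t\cP)^{-1}\|\lesssim\cD(t)^{-1}\lesssim\theta^{-2}$ by \eqref{eq:detP} and Lemma~\ref{lem:det}(b). This proves the proposition.\qed

\appendix

\section{Proofs of additional technical results}

\subsection{Stability analysis: Proof of Lemma~\ref{lem:det}}\label{app:stab}

(a) For $\eta=0$ the claims are immediate, so let $\eta>0$. Equation \eqref{eq:Dyson} reads
\[
\eta=s(1-xu)=su\,(s^2+|z|^2-x).
\]
Hence $xu<1$ and $s\ge\max\{s_0,\eta\}$. Since $v\le\sqrt u\le x^{-1/2}$, we have $s=\eta+xv\le2$, and so $u\sim1$. Finally, $\eta\ge us(s^2-s_0^2)\gtrsim(s-s_0)^3$.

(b) The upper bound follows from (a). Expanding \eqref{eq:DV} with $u|z|^2=1-us^2$ and $v=su$, as in \cite[Lemma~6.1]{CESc} and \cite{CEK}, gives
\[
\cD(t)=tuu'\big[|z-z'|^2+s^2(1-tu)+s'^2(1-tu')\big]+(1-tu)(1-tu').
\]
All terms are non-negative by (a). For $t\ge c_0/2$ the first is at least $c|z-z'|^2$. For $t\le c_0/2$ the last is at least $1/4$.

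(c) Let $m(w)$ be the Stieltjes transform of the self-consistent density and put $\sigma:=w+xm(w)$. For $w=\ii\eta$ we have $\sigma=\ii s$, and \eqref{eq:Dyson} becomes
\[
w=\varphi(\sigma):=\sigma\,\frac{|z|^2-x-\sigma^2}{|z|^2-\sigma^2}.
\]
In the disk $|\sigma|^2\le\theta/2$, the function $\varphi$ has one zero and no pole, and $|\varphi|\gtrsim\theta^{3/2}$ on the boundary. By Rouch\'e's theorem it has an analytic inverse on $|w|<c\theta^{3/2}$, which is real for real $w$. By (a), $s\to0$ as $\eta\to0$, so this inverse continues $w+xm(w)$. Hence the density has no mass on $(-c\theta^{3/2},c\theta^{3/2})$. Since also $|z|\ge\sqrt{c_0}$, the claim follows.\qed

\subsection{Proof of Wick's theorem}\label{app:Wick}

We prove Lemma~\ref{lem:Wick}. Let $d_{i,j}$ and $\psi_{i,j}$ belong to the $i$-th pair, and set both to zero for $j\ge k_i$. Put $\Psi_j:=\max_i\psi_{i,j}$ and $Y_i(j):=\sum_{j'<j}d_{i,j'}$. By \eqref{eq:psi}, \eqref{eq:Qbound} and \eqref{eq:Burk},
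\[
d_{i,j}=\cO_*(\Psi_j),\qquad Y_i(j)=\cO_*(1),\qquad \sum_j\Psi_j^3=\cO_*(\varepsilon).
\]
Let $V_{il}(j)$ be the value of $V$ at $\min\{t_j,x_i,x_l\}$ for the $i$-th and $l$-th pair. By \eqref{eq:Vder}, its increments $\gamma_{il}(j):=V_{il}(j+1)-V_{il}(j)$ are $\cO_*(1/N)$. For $I\subset[n]$ define
\[
F_I(j):=\E\prod_{i\in I}Y_i(j),\qquad \mathcal W_I(j):=\sum_{\pi}\prod_{\{i,l\}\in\pi}V_{il}(j),
\]
where $\pi$ runs over the pairings of $I$, and $F_\emptyset=\mathcal W_\emptyset=1$.

Expand $\prod_{i\in I}(Y_i(j)+d_{i,j})$ and take the expectation. Terms with one increment vanish, and terms with at least three increments are $\cO_*(\Psi_j^3)$. For terms with two increments we condition on $X^{(j)}$ and use Proposition~\ref{prop:bracket}. Thus
\[
F_I(j+1)-F_I(j)=\sum_{\{i,l\}\subset I}\gamma_{il}(j)\,F_{I\setminus\{i,l\}}(j)+\cO_*(\Psi_j^3).
\]
Expanding the products in $\mathcal W_I(j+1)$ shows that $\mathcal W_I$ satisfies the same recursion, with error $\cO_*(N^{-2})$. The two sequences agree at $j=0$, and they agree for all $j$ when $|I|\le1$. Summing over $j$ and using induction on $|I|$, we get $\max_j|F_I(j)-\mathcal W_I(j)|=\cO_*(\varepsilon)$. The lemma is the case $I=[n]$, $j=N$.\qed

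\end{document}
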